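\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\px}{\partial_x}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Decay and group velocity]{A short proof of small data decay for the one-dimensional Hamiltonian ABCD system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q35, 35B40}

\begin{document}

\begin{abstract}
Consider small $H^1\times H^1$ solutions of the Hamiltonian $abcd$ system on the line, with $a,c<0$ and $b=d>0$. Kwak and Mu\~noz proved that their energy decays in several space-time regions, under explicit conditions on the coefficients. We give a short proof of a single statement that contains these results: the energy leaves every cone slower than all linear waves, and every exterior region faster than all of them. The proof uses one commutator estimate, the local energy law, and one virial functional, written in variables that symmetrize the linear flow. In the physical range of coefficients we obtain decay for $|x|>(1+\delta)|t|$ with no further condition and, when $a=c$, in the whole cone $|x|<v|t|$ for every $v<1-\frac{3}{16b}$.
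\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
This paper concerns the Boussinesq system of Bona, Chen and Saut \cite{BCS1,BCS2} in its Hamiltonian form
\begin{equation}\label{abcd}
\begin{aligned}
&(1-b\,\px^2)\partial_t\eta+\px\big(a\,\px^2u+u+u\eta\big)=0,\qquad (t,x)\in\R\times\R,\\
&(1-b\,\px^2)\partial_tu+\px\big(c\,\px^2\eta+\eta+\tfrac12u^2\big)=0,
\end{aligned}
\end{equation}
with $a,c<0<b$ and real-valued data $(u_0,\eta_0)\in H^1\times H^1$. The energy
\[
\frac12\int\big(u^2+\eta^2-au_x^2-c\eta_x^2+u^2\eta\big)\,dx
\]
is conserved, and small data give global solutions in $C(\R,H^1\times H^1)$. The derivation from water waves without surface tension imposes relations among the coefficients. The only one we shall ever need is
\begin{equation}\label{Conds}
a+c+2b=\tfrac13,
\end{equation}
which forces $b>\frac16$.

\subsection{Known decay results}
We say that a solution \emph{decays in} a family of open sets $I(t)\subset\R$ if
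\[
\|(u,\eta)(t)\|_{(H^1\times H^1)(I(t))}\longrightarrow0
\]
as $t\to+\infty$ (or $t\to\pm\infty$, when so indicated). For $|t|\ge2$, let $J_v(t)$ be the interval with center $v|t|$ and radius $|t|/\log^2|t|$.

Kwak, Mu\~noz, Poblete and Pozo \cite{KMPP} proved that small solutions decay in $J_0(t)$ when $3b(a+c)+2b^2<8ac$. Kwak and Mu\~noz \cite{KM} reached weaker dispersion, nonzero speeds and exterior regions. Their main theorem reads as follows. (Numbers of statements in \cite{KM} refer to its arXiv version.)

\begin{theorem}[{\cite[Theorem 2.1]{KM}}]\label{ThKM}
Let $a=c=\frac16-b<0$ and $\epsilon,\delta>0$, and put
\[
b_*:=\frac{3+\sqrt3}{12},\qquad \sigma_0(b):=\frac{2(b-\frac16)(b-\frac18)}{b(b-\frac1{12})}.
\]
Sufficiently small solutions of \eqref{abcd} decay in each of the following sets:
\begin{enumerate}
\item $(-\infty,-(1+\epsilon)t)\cup((1+\delta)t,\infty)$, if $b\le b_*$;
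\item $\{|x|>\sigma t\}$ with $\sigma>\sigma_0(b)$, if $b>b_*$;
\item $J_0(t)$, if $b>\frac3{16}$;
\item $J_v(t)$ with $|v|<1-\frac2{9b}$, if $b>\frac29$.
\end{enumerate}
\end{theorem}

It is derived in \cite{KM} from three theorems that allow $a\ne c$, which we recall in Section \ref{sec:param}. Their proofs expand the derivatives of local functionals as quadratic forms in $(1-\px^2)^{-1}u$, $(1-\px^2)^{-1}\eta$ and three derivatives of each. Free constants are then tuned, region by region in the coefficients, until these forms have a sign. The same approach has since been applied to uneven bottoms \cite{MMP} and to radial solutions in two dimensions \cite{KM2D}.

\section{New results}

Linear waves of \eqref{abcd} have frequencies $\pm w(k)$, where
\[
w(k):=\frac{k\,(1-ak^2)^{1/2}(1-ck^2)^{1/2}}{1+bk^2}.
\]
The coefficients enter our argument through the two extreme group velocities
\[
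v_-:=\inf_{k\in\R}w'(k),\qquad v_+:=\sup_{k\in\R}|w'(k)|.
\]
Since $w'(0)=1$, one has $v_-\le1\le v_+$.

\begin{theorem}[Decay away from the group velocities]\label{TH}
Let $a,c<0<b$. There is $\kappa=\kappa(a,b,c)>0$ such that, as $t\to\pm\infty$, the solution of \eqref{abcd} decays
\begin{enumerate}
\item in $\{|x|<v|t|\}$, if $0<v<v_-$ and $\|(u_0,\eta_0)\|_{H^1\times H^1}\le\kappa\,(v_--v)$;
\item in $\{|x|>v|t|\}$, if $v>v_+$ and $\|(u_0,\eta_0)\|_{H^1\times H^1}\le\kappa\min(1,v-v_+)$.
\end{enumerate}
\end{theorem}

What remains is a calculus problem for the function $w'$.

\begin{proposition}[Range of the group velocity]\label{Range}
Let $a,c<0<b$ satisfy \eqref{Conds}. Then
\begin{enumerate}
\item $v_+=1$ and $v_-\ge\frac2b\sqrt{ac}-1$;
\item $v_-=1-\frac3{16b}$ if $a=c$;
\item $v_->0$ if $b\ge\frac29$ or $81ac>b^2$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{Cor}
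Theorem \ref{ThKM} holds, and so do its three companions for general $a,c$ \cite[Theorems 2.2--2.4]{KM}.
\end{corollary}

As in \cite{KM}, smallness is understood for fixed coefficients; see Remark \ref{Uniform} for uniformity in them.

\begin{remark}
Theorem \ref{TH} gives more than Corollary \ref{Cor}. Under \eqref{Conds}, the exterior speed is $1$ for all coefficients, while the speeds in \cite{KM} tend to $2$ (for $a=c$) or $3$ as $b\to\infty$. For $a=c$, the interior speed improves from $1-\frac2{9b}$ to $1-\frac3{16b}$. This fills the sectors left without information in the figures of \cite[Section 2]{KM}. Finally, decay holds in a whole cone at once, which answers the question raised after \cite[Theorem 2.4]{KM}.
\end{remark}

\subsection*{Ideas of the proof and their origin}
The general plan is that of \cite{KMPP,KM}, which goes back to Martel and Merle \cite{MM1,MM2}. A localized momentum gives decay in a time-averaged sense, and a localized energy turns it into a limit. In exterior regions the localized energy is almost monotone. Two changes make the plan short.

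First, we localize the momentum only after symmetrizing the linear flow by Fourier multipliers, a standard device for these systems \cite{BCS1,BCS2}. The leading term of the virial identity is then the operator $w'(D)$ itself. No correcting functional and no free constant are needed.

Second, our weights are functions of $x/t$ with compactly supported derivative. Moving such a weight across a multiplier produces an error $O(t^{-2})$ in the identities, and this is integrable. We borrow this mechanism from the minimal and maximal velocity estimates of quantum scattering \cite{SS,Graf,HS}; see \cite{AFPS,LS} for nonlinear uses. The quadratic nonlinearity is compatible with it because energy and momentum are exactly conserved. Each cubic term therefore carries a derivative of the weight, and smallness absorbs it.

No result of \cite{KMPP,KM} is used in the proofs.

\subsection*{Organization of this paper}
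Section \ref{sec:pre} contains the commutator estimate and the local energy law. The two parts of Theorem \ref{TH} are proved in Sections \ref{sec:int} and \ref{sec:ext}. Section \ref{sec:param} proves Proposition \ref{Range} and Corollary \ref{Cor}.

\section{Preliminaries}\label{sec:pre}

We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and inner product of $L^2(\R)$. The Fourier transform is unitary, and $D=-i\px$.

\subsection{Stretching variables}
Replacing $(u,\eta)(t,x)$ by $(u,\eta)(\sqrt b\,t,\sqrt b\,x)$ preserves cones and the numbers $v_\pm$, and changes $H^1$ norms by factors controlled by $b$. Set
\[
\al:=-\frac ab,\qquad \ga:=-\frac cb,\qquad p(k):=\frac{1+\al k^2}{1+k^2},\qquad q(k):=\frac{1+\ga k^2}{1+k^2}.
\]
Both $p$ and $q$ are bounded above and below by positive constants. The system becomes
\begin{equation}\label{Sys}
\eta_t=-P_x,\quad u_t=-Q_x,\qquad
\begin{aligned}
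P&:=p(D)u+(1-\px^2)^{-1}(u\eta),\\
Q&:=q(D)\eta+\tfrac12(1-\px^2)^{-1}(u^2).
\end{aligned}
\end{equation}
From now on $w=k\sqrt{pq}$ denotes the stretched frequency. Logarithmic differentiation gives
\begin{equation}\label{wprime}
(1+k^2)\sqrt{pq}\;w'=(1-k^2)\,pq+k^2(\al q+\ga p).
\end{equation}
The system is invariant under $(u,\eta)\mapsto(u,\eta)(-t,-x)$ and $(u,\eta)\mapsto(-u,\eta)(t,-x)$. So we only consider $t\ge0$ and, in the exterior region, $x>0$.

Let $\ve:=\|(u_0,\eta_0)\|_{H^1\times H^1}$ in the new variables, and let
\[
e:=\tfrac12\big(u^2+\eta^2+\al u_x^2+\ga\eta_x^2+u^2\eta\big).
\]
For small $\ve\le1$, conservation of $\int e$, the embedding $H^1\subset L^\infty$ and continuity in time give, for all $t$,
\begin{equation}\label{Apriori}
\|(u,\eta)(t)\|_{H^1\times H^1}\le C\ve,\qquad
C^{-1}e\le u^2+\eta^2+u_x^2+\eta_x^2\le Ce\quad\text{pointwise}.
\end{equation}

The linear flow preserves $p|\hat u|^2+q|\hat\eta|^2$, so it is bounded on every $H^s\times H^s$. The nonlinear terms in \eqref{Sys} map $H^1\times H^1$ into $H^2\times H^2$ and are Lipschitz on bounded sets. By Duhamel's formula, solutions depend continuously on their $H^1$ data on bounded time intervals, and $H^2$ data give solutions in $C(\R,H^2)\cap C^1(\R,H^1)$. We compute with such solutions. Our constants involve no norm beyond $H^1$, so the identities and inequalities below, once integrated in time, extend to all small $H^1\times H^1$ data.

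\subsection{A commutator estimate}
Call a symbol $s\in C^2(\R)$ \emph{admissible} if $s'$ and $s''$ are bounded. Every symbol used below is admissible: it is a finite sum of products of polynomials and real powers of $1+k^2$, $1+\al k^2$, $1+\ga k^2$, each product growing at most linearly.

\begin{lemma}\label{Comm}
Let $s$ be admissible, $f'\in C_c^\infty(\R)$ and $\tau\ge1$. Then
\begin{equation}\label{Comm2}
\Big\|\big[s(D),f(x/\tau)\big]-\frac1{i\tau}f'(x/\tau)\,s'(D)\Big\|_{L^2\to L^2}\le\frac{C_f\|s''\|_{L^\infty}}{\tau^2}.
\end{equation}
In particular, $[s(D),f(x/\tau)]$ has norm $O(1/\tau)$ on $L^2$.
\end{lemma}

\begin{proof}
Write $f'(y)=\int e^{i\xi y}\rho(\xi)\,d\xi$ with $\rho$ in the Schwartz class, so that $f(y)=f(0)+\int\frac{e^{i\xi y}-1}{i\xi}\rho(\xi)\,d\xi$. Since $s(D)e^{i\xi x/\tau}=e^{i\xi x/\tau}s(D+\xi/\tau)$, on Schwartz functions one has
\[
\big[s(D),f(x/\tau)\big]=\int e^{i\xi x/\tau}\,\frac{s(D+\xi/\tau)-s(D)}{i\xi}\,\rho(\xi)\,d\xi .
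\]
By Taylor's formula, the quotient differs from $s'(D)/(i\tau)$ by at most $\frac12|\xi|\tau^{-2}\|s''\|_{L^\infty}$ in operator norm. Integrate in $\xi$ and conclude by density.
\end{proof}

\subsection{Weights and error terms}
Let $\tau:=t+T$, with a constant $T\ge1$. Given a real $\chi\in C_c^\infty(\R)$, let $\vp(y):=\int_{-\infty}^y\chi^2$. \emph{The weights $\chi,\vp,\psi$ and their derivatives are always evaluated at $x/\tau$.} The basic local quantity is
\[
\cN(t):=\int\chi^2e\,dx .
\]
Constants $C$ depend only on $\al,\ga$. Constants $K$ may also depend on the weights. Neither depends on $t$, $T$ or the solution. We write
\[
X\approx Y\quad\text{if}\quad|X-Y|\le C\ve\cN+K/\tau .
\]
By \eqref{Apriori}, $\cN\le K$. Also, $(\chi u)_x-\chi u_x$ and $(\chi\eta)_x-\chi\eta_x$ have $L^2$ norm at most $K/\tau$, and $\int\chi^2u^2\eta\approx0$. Plancherel's theorem therefore gives
\begin{equation}\label{N0}
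\cN\approx\cN_0:=\frac12\int(1+k^2)\big(p\,|\widehat{\chi u}|^2+q\,|\widehat{\chi\eta}|^2\big)\,dk .
\end{equation}
For each bounded symbol $s$ used below, Lemma \ref{Comm} gives $\|\chi\,s(D)z\|\le C\|\chi z\|+K\|z\|/\tau$. Since $\|u\|_{L^\infty}+\|\eta\|_{L^\infty}\le C\ve$, it follows that
\begin{align}
\|\chi\,s(D)z\|&\le C\cN^{1/2}+K/\tau,&& z\in\{u,\ \eta,\ u_x,\ \eta_x\},\label{Lin}\\
\|\chi\,s(D)z\|&\le C\ve\cN^{1/2}+K/\tau,&& z\in\{u\eta,\ u^2,\ (u\eta)_x,\ uu_x\}.\label{Quad}
\end{align}
The product of the right-hand sides of \eqref{Lin} and \eqref{Quad} is $\approx0$. All nonlocal nonlinear terms will be handled by this observation.

\subsection{Local energy estimates}

\begin{lemma}[Energy flux]\label{Flux}
Let $j:=PQ-P_xQ_x+\al u_xQ_x+\ga\eta_xP_x$. If $\psi'\in C_c^\infty(\R)$, then
\begin{equation}\label{dE}
\frac d{dt}\int\psi\,e=\frac1\tau\int\psi'\Big(j-\frac x\tau\,e\Big).
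\end{equation}
Moreover,
\begin{equation}\label{FluxBounds}
\int\chi^2|j|\le C\cN+\frac K\tau,\qquad\Big|\int\chi^2j\Big|\le(v_++C\ve)\,\cN+\frac K\tau .
\end{equation}
\end{lemma}

\begin{proof}
One has $P-P_{xx}=u-\al u_{xx}+u\eta$ and $Q-Q_{xx}=\eta-\ga\eta_{xx}+\frac12u^2$. Hence, by \eqref{Sys},
\begin{align*}
e_t&=(P-P_{xx})u_t+(Q-Q_{xx})\eta_t+(\al u_xu_t+\ga\eta_x\eta_t)_x\\
&=-(PQ-P_xQ_x)_x-(\al u_xQ_x+\ga\eta_xP_x)_x=-j_x,
\end{align*}
which gives \eqref{dE}.

By \eqref{Lin} and \eqref{Quad}, each of the six factors $P,Q,P_x,Q_x,u_x,\eta_x$, multiplied by $\chi$, has norm at most $C\cN^{1/2}+K/\tau$. This proves the first bound in \eqref{FluxBounds}.

For the second, put one $\chi$ on each factor of $j$. By Lemma \ref{Comm} and \eqref{Quad}, up to $L^2$ errors of size $C\ve\cN^{1/2}+K/\tau$ we may replace
\[
\chi\,\px^lP,\quad\chi\,\px^lQ,\quad\chi u_x,\quad\chi\eta_x
\qquad\text{by}\qquad
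\px^lp(D)(\chi u),\quad\px^lq(D)(\chi\eta),\quad(\chi u)_x,\quad(\chi\eta)_x,
\]
for $l=0,1$. Plancherel's theorem then yields
\[
\int\chi^2j\approx\int\big[(1-k^2)pq+k^2(\al q+\ga p)\big]\,\widehat{\chi u}\;\overline{\widehat{\chi\eta}}\,dk .
\]
By \eqref{wprime}, the bracket equals $(1+k^2)\sqrt{pq}\,w'$. The last integral is thus at most $v_+\cN_0$ in absolute value, and \eqref{N0} finishes the proof.
\end{proof}

\begin{remark}
The local energy identity printed in the arXiv version of \cite[Section 5]{KM} corresponds to the opposite sign of $P_xQ_x$, which accounts for the exterior speed $3\sqrt{ac}/b$ found there. Our sign can be tested with $\al=\ga=1$. The linear wave $u=\eta=F(x-t)$ has $P=Q=F$, and the quadratic parts of $j$ and $e$ both equal $F^2+(F')^2$, as they must.
\end{remark}

\section{Decay in interior cones: Proof of Theorem \ref{TH} (1)}\label{sec:int}

\subsection{The virial functional}
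Split $1+k^2=mn$, where
\[
m:=(1+k^2)^{1/2}(p/q)^{1/4},\qquad n:=(1+k^2)^{1/2}(q/p)^{1/4}.
\]
Set $U:=m(D)u$ and $V:=n(D)\eta$; both are real and bounded in $L^2$ by $C\ve$. Since $mq/n=np/m=\sqrt{pq}$, the system \eqref{Sys} takes the symmetric form
\begin{equation}\label{UV}
U_t=-\Omega V-n(D)^{-1}(uu_x),\qquad V_t=-\Omega U-m(D)^{-1}(u\eta)_x,
\end{equation}
where $\Omega:=iw(D)$ is real and skew-adjoint. Note that $\int UV=\int(u\eta+u_x\eta_x)$ is the momentum. Our functional is
\[
\cI(t):=\int\vp\,UV,\qquad|\cI(t)|\le K .
\]

\begin{lemma}[Virial estimate]\label{Virial}
If $\chi$ is supported in $[-v_1,v_1]$ with $0<v_1<v_-$, then
\[
\frac d{dt}\cI\ge\Big(\frac{v_--v_1}{v_+}-C\ve\Big)\frac{\cN}\tau-\frac K{\tau^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{UV} and the skew-adjointness of $\Omega$,
\begin{equation}\label{dI}
\frac d{dt}\cI=\frac12\la[\Omega,\vp]U,U\ra+\frac12\la[\Omega,\vp]V,V\ra-\frac1\tau\int\frac x\tau\chi^2UV+\mathcal R,
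\end{equation}
where
\[
\mathcal R:=-\big\la\vp\,n(D)\eta,\,n(D)^{-1}(uu_x)\big\ra-\big\la\vp\,m(D)u,\,m(D)^{-1}(u\eta)_x\big\ra .
\]

\emph{Quadratic terms.} Lemma \ref{Comm}, applied to $(w,\vp)$ and then to $(w',\chi)$, gives
\[
\tau\la[\Omega,\vp]U,U\ra\approx\la\chi^2w'(D)U,U\ra\approx\la w'(D)(\chi U),\chi U\ra\ge v_-\|\chi U\|^2,
\]
and likewise for $V$. Put $S:=\frac12(\|\chi U\|^2+\|\chi V\|^2)$. On the support of $\chi$ one has $|x|/\tau\le v_1$, so $|\int\frac x\tau\chi^2UV|\le v_1S$. By Lemma \ref{Comm} again, and since $\sqrt{pq}=w/k\le v_+$,
\[
S\approx\frac12\int\big(m^2|\widehat{\chi u}|^2+n^2|\widehat{\chi\eta}|^2\big)
=\frac12\int\frac{1+k^2}{\sqrt{pq}}\big(p|\widehat{\chi u}|^2+q|\widehat{\chi\eta}|^2\big)\ge\frac{\cN_0}{v_+}.
\]
In view of \eqref{N0}, it only remains to show that $\tau\mathcal R\approx0$.

\emph{Cubic terms.} Move $\vp$ across $n(D)$ and $m(D)$, and use $\eta uu_x+u(u\eta)_x=(u^2\eta)_x$:
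\[
\mathcal R=-\int\vp\,(u^2\eta)_x+\big\la[n(D),\vp]\eta,\,n(D)^{-1}(uu_x)\big\ra+\big\la[m(D),\vp]u,\,m(D)^{-1}(u\eta)_x\big\ra .
\]
The first term times $\tau$ equals $\int\chi^2u^2\eta\approx0$. By \eqref{Comm2}, the second term times $\tau$ is at most
\[
\|\chi\,n'(D)\eta\|\;\|\chi\,n(D)^{-1}(uu_x)\|+K/\tau
\]
in absolute value. The symbols $n'$ and $1/n$ are bounded, so this is $\approx0$ by \eqref{Lin} and \eqref{Quad}. The third term is treated in the same way, with $m'$ and $1/m$.
\end{proof}

\subsection{End of proof}
Let $T=1$ and $v_1:=\frac12(v+v_-)$. Choose $\psi,\chi\in C_c^\infty((-v_1,v_1))$ with $0\le\psi\le1$, $\psi=1$ on $[-v,v]$, and $\chi=1$ on the support of $\psi$. If $\kappa$ is small, then $C\ve\le(v_--v_1)/(2v_+)$ in Lemma \ref{Virial}. Since $\cI$ is bounded, integration gives
\begin{equation}\label{Integrated}
\int_0^\infty\cN(t)\,\frac{dt}\tau<\infty .
\end{equation}
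By \eqref{dE} and the first bound in \eqref{FluxBounds},
\[
\Big|\frac d{dt}\int\psi\,e\Big|\le\frac K\tau\int\chi^2(|j|+e)\le\frac{K\cN}\tau+\frac K{\tau^2},
\]
which is integrable in time. Hence $\int\psi\,e$ has a limit as $t\to+\infty$. Since $0\le\int\psi\,e\le\cN$ and $\int_0^\infty dt/\tau=\infty$, \eqref{Integrated} forces this limit to be zero. As $\psi=1$ for $|x|<vt$, \eqref{Apriori} gives the claimed decay. \qed

\section{Decay in exterior regions: Proof of Theorem \ref{TH} (2)}\label{sec:ext}

Let $v_1:=\frac12(v_++v)$ and $v_1<v_2<v$. Choose $\chi$ supported in $[v_1,v_2]$ with $\int\chi^2=1$. Then $0\le\vp\le1$, with $\vp=0$ for $x\le v_1\tau$ and $\vp=1$ for $x\ge v_2\tau$. If $\kappa$ is small, \eqref{dE} and the second bound in \eqref{FluxBounds} give
\[
\frac d{dt}\int\vp\,e\le(v_++C\ve-v_1)\frac\cN\tau+\frac K{\tau^2}\le\frac K{(t+T)^2}.
\]
Integrate from $0$ to $t$. For $t$ so large that $vt\ge v_2(t+T)$, we obtain
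\[
\int_{x>vt}e(t,x)\,dx\le\int_{x>v_1T}e(0,x)\,dx+\frac KT .
\]
Take the upper limit as $t\to+\infty$, and then let $T\to\infty$; recall that $K$ does not depend on $T$. The right-hand side tends to zero, and \eqref{Apriori} concludes the proof. \qed

\section{Understanding the speed conditions}\label{sec:param}

In this section \eqref{Conds} is assumed; it reads $\al+\ga=2-\frac1{3b}$. We put $g:=\sqrt{\al\ga}=\sqrt{ac}/b$.

\subsection{Proof of Proposition \ref{Range}}
Let $\theta:=k^2/(1+k^2)\in[0,1)$. Then $p=1-\theta+\al\theta$ and $q=1-\theta+\ga\theta$. The function $h(\theta):=\sqrt{pq}$ is a geometric mean of positive affine functions, so it is concave on $[0,1]$. It satisfies $h(0)=1$, $h'(0)=-\frac1{6b}$ and $h(1)=g$. Therefore $h'<0$ and $g\le h\le1$. From $w=kh(\theta)$ we get
\[
w'(k)=h(\theta)+2\theta(1-\theta)h'(\theta).
\]

(1) Clearly $w'\le h\le1$. Concavity gives $(1-\theta)h'\ge g-h$, and so
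\[
w'\ge h-2(h-g)\ge2g-1>-1 .
\]

(2) If $a=c$, then $h=1-\frac\theta{6b}$ and $w'=1-\frac{\theta(3-2\theta)}{6b}$. The minimum is $1-\frac3{16b}$, attained at $\theta=\frac34$.

(3) Since $w'\to g>0$ as $|k|\to\infty$, it is enough to show that $w'>0$ everywhere. Let $\mu:=k^2$. Multiplying \eqref{wprime} by $(1+\mu)^2$, we see that $w'$ has the sign of
\[
1+(2\al+2\ga-1)\mu+g^2\mu^2(3+\mu).
\]
If $b\ge\frac29$, then $\al+\ga\ge\frac12$ and this is positive. If $g>\frac19$, then $\al+\ga\ge2g>\frac29$, and for $\mu>0$ the expression is larger than
\[
1-\tfrac59\mu+\tfrac1{81}\mu^2(3+\mu)=\tfrac1{81}(\mu-3)^2(\mu+9)\ge0 .
\]
(This is the Fourier form of the perfect square noticed in \cite[Section 4]{KM}.) \qed

\subsection{Proof of Theorem \ref{ThKM}}
One has $v_+=1$, so Theorem \ref{TH} (2) with $v=1+\min(\epsilon,\delta)$ gives item (1). Next,
\[
2\big(b-\tfrac16\big)\big(b-\tfrac18\big)-b\big(b-\tfrac1{12}\big)=b^2-\tfrac b2+\tfrac1{24},
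\]
and the larger root of this polynomial is $b_*$. Thus $\sigma_0(b)>1$ for $b>b_*$, and the choice $v=\sigma_0(b)$ gives item (2).

If $b>\frac3{16}$, then $v_*:=\max(0,1-\frac2{9b})$ is smaller than $v_-=1-\frac3{16b}$. Fix $v'\in(v_*,v_-)$. For large $t$, all the intervals $J_v(t)$ with $|v|\le v_*$ lie in $\{|x|<v't\}$. Items (3) and (4) follow from Theorem \ref{TH} (1). \qed

\subsection{End of proof of Corollary \ref{Cor}}
We check the hypotheses of the three remaining theorems.

\medskip
\noindent\textbf{Weak dispersion} \cite[Theorem 2.2]{KM}. The assertion is decay in $J_0(t)$ for the parameters of \cite[Definition 2.3]{KM}, so we need $v_->0$. By symmetry, assume $\al\le\ga$. Each alternative in that definition includes one of the inequalities
\[
8g^2+3(\al+\ga)>2,\qquad45g^2>1+\al,\qquad18g^2>\al+\ga,\qquad27g^2+6\al>1 .
\]
The first implies that $\al+\ga\ge\frac12$, that is $b\ge\frac29$, or else $g>\frac14$. Each of the other three implies $g>\frac19$, because $\al+\ga\ge2g$ and $\al\le g$. Proposition \ref{Range} (3) applies in all cases.

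\medskip
\noindent\textbf{Exterior regions} \cite[Theorem 2.3]{KM}. The assertion is decay in $\{x<-(\sigma+\epsilon)t\}\cup\{x>(\sigma+\delta)t\}$, with $\sigma$ given by one of three rules: $\sigma=1$ for certain coefficients; $\sigma=\sigma_0(b)$ when $a=c$ and $b>b_*$; and $\sigma=3g$ when
\[
54ac\ge b\Big(\sqrt{48(6b-1)^2+(21b-2)^2}-1\Big).
\]
Since $v_+=1$, we need $\sigma\ge1$, and only the last rule remains to be checked. It implies $54ac\ge b(21b-3)>\frac1{12}$. As $ac\le(b-\frac16)^2$, this forces $b>\frac15$. Then $54ac\ge b(21b-3)>6b^2$, that is, $3g>1$.

\medskip
\noindent\textbf{Nonzero speeds} \cite[Theorem 2.4]{KM}. Given $0<v_0<1$, let $b_0:=\frac4{9(1-v_0)}$, the value used in \cite{KM}. The assertion is decay in $J_v(t)$ for all $|v|\le v_0$, so we need $v_->v_0$. With $\nu:=2(b+c)$, the hypotheses \cite[Definition 2.4]{KM} include $b\ge b_0$ and
\begin{align*}
4b\big(10b-2(3b_0+1)-(9b_0-2)\nu\big)&\ge15b_0\,\nu(3\nu-2),\\
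4b\big(30b-2(18b_0+1)+3(9b_0-2)\nu\big)&\ge45b_0\,\nu(3\nu-2).
\end{align*}
By \eqref{Conds}, $\nu(3\nu-2)=12b^2(1-g^2)-4b$. Three times the first inequality plus the second gives $240b^2+144b_0b-32b\ge1080\,b_0b^2(1-g^2)$. Rearranging, and using $b\ge b_0$,
\[
g^2\ge\Big(1-\frac2{9b_0}\Big)\Big(1-\frac2{15b}\Big)\ge\frac{1+v_0}2\cdot\frac{7+3v_0}{10}>\Big(\frac{1+v_0}2\Big)^2 .
\]
By Proposition \ref{Range} (1), $v_-\ge2g-1>v_0$. \qed

\begin{remark}[Uniformity in the coefficients]\label{Uniform}
In the last case, $v_--v_0$ is bounded below in terms of $v_0$ alone. Moreover $\al,\ga\in[\frac18,2]$, since $\al+\ga<2$ and $g>\frac12$, and our constants $C$ are uniform on this range. So for the stretched system the smallness threshold depends only on $v_0$, which is the uniformity established in \cite[Section 5]{KM}. Returning to the original variables introduces a factor depending on $b$, here as in \cite[Section 3.1]{KM}.
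\end{remark}

\begin{thebibliography}{99}

\bibitem{AFPS} J. Arbunich, J. Faupin, F. Pusateri and I. M. Sigal, \emph{Maximal speed of quantum propagation for the Hartree equation}, Comm. Partial Differential Equations 48 (2023).

\bibitem{BCS1} J. L. Bona, M. Chen and J.-C. Saut, \emph{Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media. I: Derivation and linear theory}, J. Nonlinear Sci. 12 (2002), 283--318.

\bibitem{BCS2} J. L. Bona, M. Chen and J.-C. Saut, \emph{Boussinesq equations and other systems for small-amplitude long waves in nonlinear dispersive media. II: The nonlinear theory}, Nonlinearity 17 (2004), 925--952.

\bibitem{Graf} G. M. Graf, \emph{Asymptotic completeness for $N$-body short-range quantum systems: a new proof}, Comm. Math. Phys. 132 (1990), 73--101.

\bibitem{HS} W. Hunziker and I. M. Sigal, \emph{Time-dependent scattering theory of $N$-body quantum systems}, Rev. Math. Phys. 12 (2000), 1033--1084.

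\bibitem{KM} C. Kwak and C. Mu\~noz, \emph{Asymptotic dynamics for the small data weakly dispersive one-dimensional Hamiltonian ABCD system}, Trans. Amer. Math. Soc. 373 (2020), 1043--1107; arXiv:1902.00454.

\bibitem{KM2D} C. Kwak and C. Mu\~noz, \emph{Local energy decay for small radial solutions of the two-dimensional Hamiltonian $abcd$ Boussinesq system}, arXiv:2611.23995.

\bibitem{KMPP} C. Kwak, C. Mu\~noz, F. Poblete and J. C. Pozo, \emph{The scattering problem for Hamiltonian ABCD Boussinesq systems in the energy space}, J. Math. Pures Appl. (9) 127 (2019), 121--159.

\bibitem{LS} B. Liu and A. Soffer, \emph{The large time asymptotics of nonlinear multichannel Schr\"odinger equations}, arXiv:2501.07732.

\bibitem{MM1} Y. Martel and F. Merle, \emph{Asymptotic stability of solitons for subcritical generalized KdV equations}, Arch. Ration. Mech. Anal. 157 (2001), 219--254.

\bibitem{MM2} Y. Martel and F. Merle, \emph{Asymptotic stability of solitons of the subcritical gKdV equations revisited}, Nonlinearity 18 (2005), 55--80.

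\bibitem{MMP} C. Maul\'en, C. Mu\~noz and F. Poblete, \emph{Decay of small energy solutions in the ABCD Boussinesq model under the influence of an uneven bottom}, arXiv:2507.06487.

\bibitem{SS} I. M. Sigal and A. Soffer, \emph{Local decay and propagation estimates for time-dependent and time-independent Hamiltonians}, preprint, Princeton, 1988.

\end{thebibliography}

\end{document}
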